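\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tU}{\tilde U}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\He}{Hess}

\title{A short proof of the Log-Sobolev inequality\\
for the continuum sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Bauerschmidt and Bodineau on
  Log-Sobolev inequalities for the massive sine-Gordon model with $\beta<6\pi$. It covers
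  Glauber and Kawasaki dynamics and every value of the coupling, and gives the asymptotically
  optimal constants at weak coupling. The Fourier coefficients of the renormalised potential
  are estimated in a norm that weights each charge configuration by its image under the heat
  kernel. In this norm the nonlinearity of the Polchinski equation factorises, and the
  expansion is majorised by Catalan numbers. To pass the threshold $4\pi$ we need only one
  inequality for two or three charges, which is uniform in their positions.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

A Log-Sobolev inequality bounds both the relaxation time of a stochastic dynamics and the
fluctuations of its invariant measure; see \cite{BGL}. For a Euclidean field theory, the
difficulty is to find a constant that survives the removal of the ultraviolet cutoff, since
renormalisation destroys the convexity of the Hamiltonian. Bauerschmidt and Bodineau \cite{BB}
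overcame this difficulty for the sine-Gordon model. This paper gives a simpler proof of their
result, whose precise form is stated in Section~\ref{sec:intro-sg}.

\begin{theorem}
  For $0<\beta<6\pi$, the Glauber and Kawasaki Log-Sobolev constants of the massive
  sine-Gordon model stay bounded below as the lattice spacing tends to zero. At weak coupling
  they are at least those of the free field, up to a relative error that is linear in the
  coupling and uniform in the volume.
\end{theorem}

Besides the original proof, there is a recent one by Radu \cite{Radu}, which treats Glauber
dynamics in the larger range $\beta<8\pi$. Both rest on a bound for the Hessian of the
renormalised potential, and almost all of their work goes into this bound. Here it is proved by
the single induction of Section~\ref{sec:induction}. Section~\ref{sec:discussion} compares the
arguments and records what we borrow.

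Apart from elementary analysis, the only result used without proof is the Bakry--\'Emery
criterion, recalled below. Log-Sobolev inequalities are stated for smooth functions that are
bounded above and away from zero, and extend to general functions by the usual approximation.

\subsection{Polchinski equation and Log-Sobolev inequality}
\label{sec:intro-lsi}

Let $X$ be a finite-dimensional Euclidean space with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|_2$. For a probability measure $\nu$ on $X$, let $\gamma(\nu)\geq 0$ be the best
constant in
\begin{equation}
  \gamma(\nu)\Ent_\nu(F)\leq 2\,\E_\nu\|\nabla\sqrt F\|_2^2,
  \qquad \Ent_\nu(F)=\E_\nu(F\log F)-\E_\nu F\,\log\E_\nu F.
\end{equation}
The Bakry--\'Emery criterion \cite{BE}, \cite[Corollary~5.7.2]{BGL} states that
$\gamma(\nu)\geq c$ if $\nu$ has density proportional to $e^{-H}$ with $H$ smooth and
$\He H\geq c>0$ everywhere.

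Let $A$ be a symmetric operator on $X$ with smallest eigenvalue $\lambda>0$, and set
\begin{equation} \label{e:OU}
  Q_t=e^{-tA/2},\qquad C_t=\int_0^t Q_s^2\,ds,\qquad
  P_tF(\varphi)=\E F(Q_t\varphi+\zeta),
\end{equation}
where $\zeta$ is a centred Gaussian vector with covariance $C_t$. Thus $(P_t)$ is the
Ornstein--Uhlenbeck semigroup with generator $\cL=\frac12\Delta_X-\frac12(A\varphi,\nabla)$.
Let $U_0:X\to\R$ be smooth and bounded together with all its derivatives. The
\emph{renormalised potential} and the \emph{renormalised measure} are defined by
\begin{equation} \label{e:U-def}
  e^{-U_t}=P_te^{-U_0},\qquad
  \nu_t(d\varphi)\propto e^{-\frac12(\varphi,A\varphi)-U_t(\varphi)}\,d\varphi.
\end{equation}
In the notation of \cite{BB}, $U_t(\varphi)=V_t(Q_t\varphi)$. The equation
$\partial_te^{-U_t}=\cL e^{-U_t}$ is equivalent to the Polchinski equation \cite{Pol}, in the form
\begin{equation} \label{e:polchinski}
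  \partial_tU_t=\cL U_t-\tfrac12(\nabla U_t,\nabla U_t).
\end{equation}
With $\|\cdot\|$ the operator norm, write
\begin{equation}
  g_t=\sup_{\varphi\in X}\|\nabla U_t(\varphi)\|_2,\qquad
  h_t=\sup_{\varphi\in X}\|\He U_t(\varphi)\|.
\end{equation}
The following criterion is essentially known (see Section~\ref{sec:discussion}). We include its
proof in Section~\ref{sec:LSI}.

\begin{proposition} \label{prop:criterion}
  For every $T\geq 0$,
  \begin{align}
    \label{e:crit1}
    \gamma(\nu_0)&\geq(\lambda-h_T)\exp\Big(-\int_0^Th_t\,dt\Big),\\
    \label{e:crit2}
    \gamma(\nu_0)&\geq\lambda\exp\Big(-\int_0^Th_t\,dt-\frac{h_T+g_T^2}{\lambda}\Big).
  \end{align}
\end{proposition}

\subsection{Continuum sine-Gordon model}
\label{sec:intro-sg}

Let $\epsilon,L,m>0$ with $L/\epsilon$ an integer, and let $z\in\R$. On the torus
$\Lambda=\epsilon\Z^2/L\Z^2$ we use the continuum normalisation
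\begin{equation}
  (f,f')=\epsilon^2\sum_{x\in\Lambda}f_xf'_x,\qquad
  \|f\|_p^p=\epsilon^2\sum_{x\in\Lambda}|f_x|^p,\qquad
  (\Delta^\epsilon f)_x=\epsilon^{-2}\sum_{e}(f_{x+\epsilon e}-f_x),
\end{equation}
where $e$ runs over $\pm e_1,\pm e_2$. The sine-Gordon measure $\nu_{\epsilon,L}$ is the measure
$\nu_0$ of \eqref{e:U-def} with $X=\R^\Lambda$ and
\begin{equation} \label{e:sg}
  A=-\Delta^\epsilon+m^2,\qquad
  U_0(\varphi)=2z\epsilon^{\alpha}\sum_{x\in\Lambda}\cos(\sqrt\beta\varphi_x),\qquad
  \alpha=2-\frac{\beta}{4\pi}.
\end{equation}
Its conditioned version $\nu^0_{\epsilon,L}$ is defined in the same way with
$X=\{\varphi\in\R^\Lambda:\sum_x\varphi_x=0\}$. The Glauber and Kawasaki Dirichlet forms are
\begin{equation}
  D(F)=\frac1{\epsilon^2}\sum_{x}\E_{\nu_{\epsilon,L}}
  \Big(\frac{\partial F}{\partial\varphi_x}\Big)^2,\qquad
  D^0(F)=\frac1{\epsilon^4}\sum_{x}\sum_{j=1,2}\E_{\nu^0_{\epsilon,L}}
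  \Big(\frac{\partial F}{\partial\varphi_x}
  -\frac{\partial F}{\partial\varphi_{x+\epsilon e_j}}\Big)^2.
\end{equation}
Let $\gamma_{\epsilon,L}$ and $\gamma^0_{\epsilon,L}$ be the best constants in
\begin{equation}
  \gamma_{\epsilon,L}\Ent_{\nu_{\epsilon,L}}(F)\leq 2D(\sqrt F),\qquad
  \gamma^0_{\epsilon,L}\Ent_{\nu^0_{\epsilon,L}}(F)\leq 2D^0(\sqrt F).
\end{equation}

\begin{theorem} \label{thm:glauber}
  Let $0<\beta<6\pi$. Then $\inf_\epsilon\gamma_{\epsilon,L}>0$ for all $L,m>0$ and $z\in\R$.
  Moreover, there are $c_\beta,M_\beta>0$, depending only on $\beta$, such that under the condition
  \begin{equation} \label{e:small}
    Lm\geq 1\quad\text{and}\quad|z|m^{-2+\beta/4\pi}\leq c_\beta
  \end{equation}
  one has, for all $\epsilon$,
  \begin{equation}
    \gamma_{\epsilon,L}\geq m^2-M_\beta|z|m^{\beta/4\pi}.
  \end{equation}
\end{theorem}

For Kawasaki dynamics we exclude the trivial case $L=\epsilon$. The smallest nonzero eigenvalue
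of $-\Delta^\epsilon$ is then
\begin{equation} \label{e:kappa}
  \kappa=\frac4{\epsilon^2}\sin^2\frac{\pi\epsilon}{L}\in\Big[\frac{16}{L^2},\frac{(2\pi)^2}{L^2}\Big].
\end{equation}

\begin{theorem} \label{thm:kawasaki}
  Let $0<\beta<6\pi$. Then $\inf_\epsilon\gamma^0_{\epsilon,L}>0$ for all $L,m>0$ and $z\in\R$.
  Under \eqref{e:small} one has, for all $\epsilon$,
  \begin{equation} \label{e:kawasaki}
    \gamma^0_{\epsilon,L}\geq\kappa\big(m^2+\kappa-M_\beta|z|m^{\beta/4\pi}\big).
  \end{equation}
\end{theorem}

These are Theorems~1.6 and~1.7 of \cite{BB}. For $z=0$ both lower bounds are equalities, as one
sees by taking for $F$ the exponential of a lowest eigenmode. In \cite{BB}, the bound
\eqref{e:kawasaki} is displayed with $\kappa$ replaced by its limit $(2\pi/L)^2$ as
$\epsilon\to0$. The proof there uses the lattice eigenvalue, and the case $z=0$ shows that this
is the correct form at fixed $\epsilon$.

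The measures have nontrivial continuum limits for $\beta<8\pi$, at least for small $z$. We refer
to \cite{BGN,BK,DH,GM} for constructions in various ranges of $\beta$; none of them is needed here.

\subsection{Discussion of the approach and of earlier work}
\label{sec:discussion}

Expanding $U_t$ in powers of $z$ and in Fourier modes, which are labelled by configurations
$\rho$ of unit charges, turns \eqref{e:polchinski} into a recursion. This is the method of
Brydges and Kennedy \cite{BK}, who estimate the sum of the absolute values of the coefficients.
For $\beta\geq4\pi$ that sum diverges at second order as $\epsilon\to0$, because of short
dipoles. The proof in \cite[Sections~3.5--3.7]{BB} keeps this norm and repairs each step of the
recursion in which a dipole takes part. It treats the orders $2$, $3$, $4$ and $n\geq5$
separately, distinguishes neutral from charged subclusters, and uses spatial moments of the pair
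coefficient together with first and second differences of the heat kernel.

We change the norm instead, giving $\rho$ the weight $|(Q_t\rho)_x|$. Two configurations interact
through $(Q_t\rho,Q_t\rho')$, so the quadratic term is bounded by the product of the norms of its
two factors, whatever their charges. A short dipole has small weight and needs no special
treatment as a subcluster. What remains is a linear estimate for a single configuration
(Lemma~\ref{lem:charges}), and a trivial bound suffices from order $4$ on. That estimate is
uniform in the positions of the charges, so we never keep track of the size of a cluster. For
the same reason, one argument covers both dynamics. To our knowledge, this norm and this form of
the linear estimate have not been used for the problem before.

The other ingredients have earlier sources. That smoothing by $Q_t$ tames dipoles is an
observation of \cite{BB}, and bounds on the smoothed force $Q_t\nabla V_t$ appear there and in
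\cite{GM}. The three-charge case of Lemma~\ref{lem:charges} is a version of
\cite[Lemma~A.3]{BB}. For majorants of the Mayer series beyond $4\pi$ and the role of
three-charge energies, see also \cite{GuM,KrM}. The transport map behind \eqref{e:crit1} is that
of Kim and Milman \cite{KM}. Shenfeld \cite{Shen} connected it to the Polchinski equation, and
the finite-time form is used in \cite{Radu}, following \cite[Section~5]{BBD}. The step from
\eqref{e:crit1} to \eqref{e:crit2} is the argument of \cite[Section~3.8]{BB}.

Radu's proof \cite{Radu} avoids the expansion. It iterates a renormalisation step on a
decomposition of the potential into a neutral part and local oscillating parts, and propagates
several spatially weighted bounds by means of conditional covariance estimates, a comparison of
Gaussian averages, and interpolation. In return it reaches every $\beta<8\pi$ and does not need
$Lm\geq1$. Our argument does not extend to $\beta\geq6\pi$: dipoles of length $r$ contribute
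$r^{2-\beta/2\pi}\,dr$ to our norm, which is then no longer integrable at $r=0$.

\section{Log-Sobolev inequality and the Polchinski equation}
\label{sec:LSI}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
  Let $\mu$ be the centred Gaussian measure with covariance $A^{-1}$. It is invariant under
  $P_t$, so $\nu_t=Z^{-1}e^{-U_t}\mu$ with $Z$ independent of $t$. For $F\in C_c^\infty(X)$,
  integration by parts gives
  \begin{equation} \label{e:continuity}
    \frac{d}{dt}\E_{\nu_t}F=\frac1Z\E_\mu\big(F\cL e^{-U_t}\big)
    =\frac12\E_{\nu_t}(\nabla U_t,\nabla F).
  \end{equation}
  Let $S_t$ solve $\partial_tS_t=\frac12(\nabla U_t)\circ S_t$ with $S_0=\mathrm{id}$. The vector
  field is smooth and bounded with bounded derivatives, so $S_t$ is a diffeomorphism. The function
  $F_t=F\circ S_t^{-1}$ satisfies $\partial_tF_t=-\frac12(\nabla U_t,\nabla F_t)$, and hence
  $\E_{\nu_t}F_t$ is constant by \eqref{e:continuity}. Thus $S_T^{-1}$ maps $\nu_T$ to $\nu_0$.
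  By Gr\"onwall's inequality, its Lipschitz constant is at most $\exp(\frac12\int_0^Th_t\,dt)$.
  Applying the Log-Sobolev inequality of $\nu_T$ to functions of the form $F\circ S_T^{-1}$ gives
  \[
    \gamma(\nu_0)\geq\gamma(\nu_T)\exp\Big(-\int_0^Th_t\,dt\Big).
  \]
  Since $A+\He U_T\geq\lambda-h_T$, the Bakry--\'Emery criterion yields \eqref{e:crit1}. (If
  $h_T\geq\lambda$ there is nothing to prove.)

  For $t\geq T$ we have $e^{-U_t}=P_{t-T}e^{-U_T}$. Differentiating twice in a direction $f$, and
  writing $f'=Q_{t-T}f$, we obtain
  \[
    (f,\He U_t\,f)=\big\langle(f',\He U_T\,f')\big\rangle
    -\big\langle(f',\nabla U_T)^2\big\rangle+\big\langle(f',\nabla U_T)\big\rangle^2,
  \]
  where $\langle G\rangle=e^{U_t}P_{t-T}(e^{-U_T}G)$ is, at each $\varphi$, a probability average.
  Hence $h_t\leq e^{-\lambda(t-T)}(h_T+g_T^2)$. Applying \eqref{e:crit1} at time $t$ and letting
  $t\to\infty$ gives \eqref{e:crit2}.
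\end{proof}

\section{Application to the continuum sine-Gordon model}
\label{sec:SG}

From now on $A$ and $U_0$ are given by \eqref{e:sg}, and $X$ is either of the two spaces of
Section~\ref{sec:intro-sg}. All statements hold for both choices. We write $a\lesssim b$ if
$a/b$ is bounded above by a constant depending only on $\beta$. The assumption $0<\beta<6\pi$
means that $\frac12<\alpha<2$.

\subsection{The main estimate and the proofs of Theorems~\ref{thm:glauber}--\ref{thm:kawasaki}}

The length scale at time $t$ is $\ell_t=\sqrt{t+\epsilon^2}$. We will use repeatedly that
\begin{equation} \label{e:int}
  \int_0^t\ell_s^{p-2}\,ds\leq\frac2p\,\ell_t^p\qquad(p>0),
\end{equation}
and we will consider times for which
\begin{equation} \label{e:range}
  \ell_t\leq L\wedge m^{-1}.
\end{equation}

\begin{proposition} \label{prop:main}
  Let $0<\beta<6\pi$. There is $c_\beta>0$ such that, if \eqref{e:range} holds and
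  $|z|\ell_t^\alpha\leq c_\beta$, then
  \begin{equation} \label{e:main}
    h_t+g_t/L\lesssim|z|\ell_t^{\alpha-2}.
  \end{equation}
\end{proposition}

At $t=0$ the bound \eqref{e:main} holds without any condition, directly by \eqref{e:sg}.

\begin{proof}[Proof of Theorems~\ref{thm:glauber} and~\ref{thm:kawasaki}]
  Let $\nabla$ be the gradient on $X$ for the inner product $(\cdot,\cdot)$. Then
  $D(F)=\E_{\nu_0}\|\nabla F\|_2^2$ in the Glauber case, and
  $D^0(F)=\E_{\nu_0}(\nabla F,-\Delta^\epsilon\nabla F)\geq\kappa\,\E_{\nu_0}\|\nabla F\|_2^2$
  in the Kawasaki case. Thus $\gamma_{\epsilon,L}=\gamma(\nu_0)$ with $\lambda=m^2$, and
  $\gamma^0_{\epsilon,L}\geq\kappa\gamma(\nu_0)$ with $\lambda=m^2+\kappa$, respectively.

  Choose $0<R\leq L\wedge m^{-1}$, independent of $\epsilon$, with $|z|R^\alpha\leq c_\beta$, and
  let $T=(R^2-\epsilon^2)\vee0$. Then $\ell_t\leq R$ for $0<t\leq T$, so \eqref{e:main} holds on
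  $[0,T]$. Also $\ell_T\geq R$. Therefore
  \begin{equation} \label{e:stop}
    \int_0^Th_t\,dt\lesssim|z|R^\alpha,\qquad h_T+g_T/L\lesssim|z|R^{\alpha-2}.
  \end{equation}
  By \eqref{e:crit2} and $\lambda\geq m^2$, the constant $\gamma(\nu_0)$ has a positive lower
  bound independent of $\epsilon$. Together with $\kappa\geq16/L^2$, this proves the first claim
  of both theorems.

  Under \eqref{e:small} we may take $R=1/m$. Then \eqref{e:crit1}, $e^{-u}\geq1-u$ and
  \eqref{e:stop} give
  \[
    \lambda-\gamma(\nu_0)\leq h_T+\lambda\int_0^Th_t\,dt
    \lesssim(m^2+\lambda)|z|m^{-\alpha}\lesssim|z|m^{\beta/4\pi},
  \]
  where we used $\kappa\leq(2\pi m)^2$. This is the second claim of both theorems.
\end{proof}

\subsection{Heat kernel and charge configurations}

We extend $Q_t$ and $C_t$ from $X$ to $\R^\Lambda$ by composing with the orthogonal projection
onto $X$. Both commute with the translations of $\Lambda$. Let
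$\delta_x=\epsilon^{-2}1_{\{x\}}$, so that $(\delta_x,\varphi)=\varphi_x$ and
$\|\delta_x\|_1=1$. Write $C_t(x,y)=(\delta_x,C_t\delta_y)$, and let $|x-y|$ be the Euclidean
distance on the torus. The following standard estimates are proved in Appendix~\ref{app}.

\begin{lemma} \label{lem:heat}
  Assume \eqref{e:range}, let $x,y\in\Lambda$, and set $r=|x-y|$. Then, with an absolute constant
  in the error term,
  \begin{gather}
    \label{e:C}
    2\pi C_t(x,y)=\log\frac{\ell_t\vee r}{\epsilon\vee r}+O(1),\\
    \label{e:Q}
    \|Q_t\delta_x\|_1\leq2,\qquad\|Q_t(\delta_x-\delta_y)\|_1\leq\frac{3r}{\ell_t\vee r}.
  \end{gather}
\end{lemma}

Let $\cR_n$ be the finite set of functions $\rho=\sum_{i=1}^n\sigma_i\delta_{x_i}$ with
$x_i\in\Lambda$ and $\sigma_i=\pm1$. For $0\leq s\leq t$ define
\begin{equation}
  W_{s,t}(\rho)=\frac\beta2\big(\rho,(C_t-C_s)\rho\big)\geq0,\qquad
  K_n(s,t)=\max_{\rho\in\cR_n}\|Q_t\rho\|_1\,e^{-W_{s,t}(\rho)}.
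\end{equation}
The next lemma expresses that a configuration of two or three charges either has a large energy
or is almost cancelled by the heat kernel.

\begin{lemma} \label{lem:charges}
  Assume \eqref{e:range}. Then $K_n(s,t)\leq2n$ for all $n$. If $\beta\geq4\pi$ and
  $n\in\{2,3\}$, then $K_n(s,t)\lesssim\ell_s/\ell_t$.
\end{lemma}

\begin{proof}
  The first bound follows from \eqref{e:Q} and $W_{s,t}\geq0$. For the second, let
  \[
    G(r)=\log\frac{\ell_t\vee r}{\ell_s\vee r},\qquad
    E=\sum_{i,j=1}^n\sigma_i\sigma_jG(r_{ij}),\qquad r_{ij}=|x_i-x_j|.
  \]
  The function $G$ is nonnegative and nonincreasing, $G(2r)\geq G(r)-\log2$, and
  $e^{-G(0)}=\ell_s/\ell_t$. By $\beta\geq4\pi$ and \eqref{e:C},
  $W_{s,t}(\rho)\geq2\pi(\rho,(C_t-C_s)\rho)\geq E-O(1)$. It is therefore enough to show that
  $\|Q_t\rho\|_1e^{-E}\lesssim e^{-G(0)}$. Up to relabelling and an overall sign, there are three
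  cases.

  If all the charges have the same sign, then $E\geq G(0)$.

  If $\rho=\delta_{x_1}-\delta_{x_2}$, then $E=2(G(0)-G(r_{12}))\geq G(0)-G(r_{12})$, while
  $\|Q_t\rho\|_1\leq3e^{-G(r_{12})}$ by \eqref{e:Q}.

  If $\rho=\delta_{x_1}+\delta_{x_2}-\delta_{x_3}$ with $r_{13}\leq r_{23}$, then
  $r_{12}\leq2r_{23}$, and so
  \[
    E=G(0)+2\big[G(0)-G(r_{13})\big]+2\big[G(r_{12})-G(r_{23})\big]\geq G(0)-2\log2.
  \]
  Since $\|Q_t\rho\|_1\leq6$, the claim follows in each case.
\end{proof}

\subsection{Fourier representation}

Fix the lattice for the moment. For all sufficiently small complex $z$ we have
$|P_te^{-U_0}-1|\leq\frac12$, uniformly in $t$ and $\varphi$. For such $z$, the function $U_t$
and its $\varphi$-derivatives are bounded and analytic in $z$, and \eqref{e:polchinski} holds.
Integrating $\partial_s(P_{t-s}U_s)=-\frac12P_{t-s}(\nabla U_s,\nabla U_s)$ shows that the Taylor
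coefficients of $U_t=\sum_{n\geq1}z^nU_t^{(n)}$ satisfy $U^{(1)}_t=P_tU^{(1)}_0$ and
\begin{equation} \label{e:duhamel}
  U_t^{(n)}=-\frac12\sum_{k=1}^{n-1}\int_0^t
  P_{t-s}\big(\nabla U_s^{(k)},\nabla U_s^{(n-k)}\big)\,ds\qquad(n\geq2).
\end{equation}
Consider the plane waves $w_t^\rho(\varphi)=e^{i\sqrt\beta(Q_t\rho,\varphi)}$ on $X$. By
\eqref{e:OU} and $Q_sC_{t-s}Q_s=C_t-C_s$,
\[
  P_{t-s}w_s^\rho=e^{-W_{s,t}(\rho)}w_t^\rho,\qquad
  (\nabla w_s^{\rho'},\nabla w_s^{\rho''})=-\beta(Q_s\rho',Q_s\rho'')\,w_s^{\rho'+\rho''}.
\]
Since $U_0^{(1)}=\epsilon^\alpha\sum_{\rho\in\cR_1}w_0^\rho$, it follows by induction from
\eqref{e:duhamel} that
\begin{equation} \label{e:fourier}
  U_t^{(n)}=\sum_{\rho\in\cR_n}\tU_t^{(n)}(\rho)\,w_t^\rho,
\end{equation}
where the coefficients are defined by
$\tU_t^{(1)}(\pm\delta_x)=\epsilon^\alpha e^{-\frac\beta2C_t(0,0)}$ and, for $n\geq2$, by
\begin{equation} \label{e:recursion}
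  \tU_t^{(n)}(\rho)=\frac\beta2\sum_{k=1}^{n-1}\int_0^te^{-W_{s,t}(\rho)}
  \sum_{\substack{\rho'\in\cR_k,\ \rho''\in\cR_{n-k}\\ \rho'+\rho''=\rho}}
  (Q_s\rho',Q_s\rho'')\,\tU_s^{(k)}(\rho')\,\tU_s^{(n-k)}(\rho'')\,ds.
\end{equation}
The norm announced in the introduction is
\begin{equation} \label{e:norm}
  a_n(t)=\sum_{\rho\in\cR_n}|\tU_t^{(n)}(\rho)|\,|(Q_t\rho)_x|
  =\frac1{L^2}\sum_{\rho\in\cR_n}|\tU_t^{(n)}(\rho)|\,\|Q_t\rho\|_1.
\end{equation}
The coefficients are translation invariant, so the first sum does not depend on $x\in\Lambda$.
The second expression is its average over $x$.

\subsection{Up to the second threshold: proof of Proposition~\ref{prop:main}}
\label{sec:induction}

\begin{lemma} \label{lem:catalan}
  Let $0<\beta<6\pi$. There is $B=B(\beta)\geq1$ such that, for all $n\geq1$ and all $t$
  satisfying \eqref{e:range},
  \begin{equation} \label{e:an}
    a_n(t)\leq(4B^2)^n\,\ell_t^{n\alpha-2}.
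  \end{equation}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:heat},
  $a_1(t)\leq4\epsilon^{\alpha-2}e^{-\frac\beta2C_t(0,0)}\lesssim\ell_t^{\alpha-2}$.
  Now let $n\geq2$. Since
  $|(Q_s\rho',Q_s\rho'')|\leq\epsilon^2\sum_x|(Q_s\rho')_x|\,|(Q_s\rho'')_x|$, the first
  expression in \eqref{e:norm} gives
  \[
    \sum_{\rho'\in\cR_k}\sum_{\rho''\in\cR_{n-k}}
    \big|(Q_s\rho',Q_s\rho'')\,\tU_s^{(k)}(\rho')\,\tU_s^{(n-k)}(\rho'')\big|
    \leq L^2a_k(s)a_{n-k}(s).
  \]
  Inserting \eqref{e:recursion} in the second expression in \eqref{e:norm}, we thus obtain
  \begin{equation} \label{e:closed}
    a_n(t)\leq\frac\beta2\int_0^tK_n(s,t)\sum_{k=1}^{n-1}a_k(s)a_{n-k}(s)\,ds.
  \end{equation}

  We claim that, uniformly in $n\geq2$,
  \begin{equation} \label{e:Kint}
    \int_0^tK_n(s,t)\,\ell_s^{n\alpha-4}\,ds\lesssim\ell_t^{n\alpha-2}.
  \end{equation}
  If $n\alpha>2$, then $K_n\leq2n$ and \eqref{e:int} give \eqref{e:Kint} with the constant
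  $4n/(n\alpha-2)$. This decreases in $n$ and so is bounded in terms of $\beta$. If
  $n\alpha\leq2$, then $\alpha\leq1$, that is $\beta\geq4\pi$, and $n\leq3$ because
  $\alpha>\frac12$. Hence $K_n(s,t)\lesssim\ell_s/\ell_t$ by Lemma~\ref{lem:charges}, and
  \eqref{e:Kint} follows from \eqref{e:int} with $p=n\alpha-1\geq2\alpha-1>0$.

  By \eqref{e:closed}, \eqref{e:Kint} and induction on $n$, there is $B=B(\beta)\geq1$ such that
  $a_n(t)\leq b_n\ell_t^{n\alpha-2}$, where
  \[
    b_1=B,\qquad b_n=B\sum_{k=1}^{n-1}b_kb_{n-k}.
  \]
  This is the Catalan recursion, and
  $b_n=\frac1n\binom{2n-2}{n-1}B^{2n-1}\leq(4B^2)^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  By \eqref{e:fourier} and \eqref{e:norm}, $|(\nabla U_t^{(n)})_x|\leq\sqrt\beta\,a_n(t)$ for all
  $x$ and $\varphi$, so $\|\nabla U_t^{(n)}\|_2\leq L\sqrt\beta\,a_n(t)$. For $f\in X$ and
  $\rho\in\cR_n$, the Cauchy--Schwarz inequality and \eqref{e:Q} give
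  $(Q_t\rho,f)^2\leq2n\,(|Q_t\rho|,f^2)$. Therefore
  \[
    |(f,\He U_t^{(n)}f)|\leq\beta\sum_{\rho\in\cR_n}|\tU_t^{(n)}(\rho)|\,(Q_t\rho,f)^2
    \leq2\beta n\,a_n(t)\,\|f\|_2^2.
  \]
  Set $c_\beta=1/(8B^2)$. By \eqref{e:an}, the Taylor series in $z$ of $\nabla U_t(\varphi)$ and
  $\He U_t(\varphi)$ converge for $|z|\ell_t^\alpha<2c_\beta$. These two functions are real
  analytic in $z$ on all of $\R$, because $P_te^{-U_0}$ and its $\varphi$-derivatives are entire
  in $z$ and $P_te^{-U_0}>0$ for real $z$. They therefore agree with their Taylor series for all
  real $z$ in this range. For $|z|\ell_t^\alpha\leq c_\beta$ we conclude that
  \[
    h_t+g_t/L\lesssim\sum_{n\geq1}n|z|^na_n(t)
    \leq\ell_t^{-2}\sum_{n\geq1}n\big(4B^2|z|\ell_t^\alpha\big)^n
    \lesssim|z|\ell_t^{\alpha-2}.\qedhere
  \]
\end{proof}

\begin{remark}
  Theorem~\ref{thm:kawasaki} holds with the same constants when the mean of the field is
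  conditioned to be any $v\in\R$. After the shift $\varphi\mapsto\varphi+v$, the only change is a
  factor $e^{\pm i\sqrt\beta v}$ in $\tU^{(1)}_t(\pm\delta_x)$, which affects none of the bounds.
\end{remark}

\appendix
\section{Heat kernel estimates: proof of Lemma~\ref{lem:heat}}
\label{app}

All constants in this appendix are absolute. Let $\chi=1$ in the Kawasaki case and $\chi=0$ in
the Glauber case, so that
\begin{equation} \label{e:Qdelta}
  Q_t\delta_x=e^{-m^2t/2}\big(e^{t\Delta^\epsilon/2}\delta_x-\chi L^{-2}\big).
\end{equation}

\begin{proof}[Proof of \eqref{e:C}]
  We may take $y=0$ and $x\in[-L/2,L/2]^2$. Let $0<u\leq L^2$, let
  $\Gamma=\frac{2\pi}L\Z^2$, and let $\Lambda^*=\Gamma\cap(-\pi/\epsilon,\pi/\epsilon]^2$. Then
  \[
    p_u(x):=(\delta_x,e^{u\Delta^\epsilon}\delta_0)
    =\frac1{L^2}\sum_{k\in\Lambda^*}e^{-u\omega(k)+ik\cdot x},\qquad
    \omega(k)=\frac2{\epsilon^2}\sum_{j=1,2}(1-\cos\epsilon k_j).
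  \]
  On $\Lambda^*$ we have $\omega(k)\geq|k|^2/3$ and $0\leq|k|^2-\omega(k)\leq\epsilon^2|k|^4$, and
  on $\Gamma\setminus\Lambda^*$ we have $\epsilon|k|\geq1$. Hence, for all $k\in\Gamma$,
  \[
    \big|1_{\Lambda^*}(k)e^{-u\omega(k)}-e^{-u|k|^2}\big|
    \lesssim\epsilon^2u^{-1}e^{-u|k|^2/4}.
  \]
  Moreover $L^{-2}\sum_{k\in\Gamma}e^{-u|k|^2/4}\leq(L^{-1}+u^{-1/2})^2\leq4/u$. By Poisson
  summation, it follows that
  \[
    p_u(x)=\sum_{v\in L\Z^2}\frac{e^{-|x+v|^2/4u}}{4\pi u}+O(\epsilon^2u^{-2}).
  \]
  Since $|x+v|\geq|v|/2$, a term with $v\neq0$ is $O(u|v|^{-4})$, and these terms sum to
  $O(L^{-2})$. Using \eqref{e:Qdelta} and $1-e^{-m^2u}\leq m^2u$, we obtain
  \begin{equation} \label{e:lclt}
    (\delta_x,Q_u^2\delta_0)=\frac{e^{-r^2/4u}}{4\pi u}+O(\epsilon^2u^{-2}+L^{-2}+m^2).
  \end{equation}
  The left-hand side is bounded in absolute value by $\|\delta_0\|_2^2=\epsilon^{-2}$ for all
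  $u\geq0$. Up to $O(1)$, its integral $C_t(x,0)$ over $[0,t]$ therefore equals its integral over
  $[\epsilon^2,\ell_t^2]$. On this interval the error in \eqref{e:lclt} integrates to $O(1)$, by
  \eqref{e:range}. Finally, $\int_0^\infty|e^{-r^2/4u}-1_{u>r^2}|\,du/u$ vanishes for $r=0$ and is
  a finite constant independent of $r>0$. Thus
  \[
    C_t(x,0)=\int_{\epsilon^2}^{\ell_t^2}1_{u>r^2}\,\frac{du}{4\pi u}+O(1)
    =\frac1{2\pi}\log\frac{\ell_t\vee r}{\epsilon\vee r}+O(1).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of \eqref{e:Q}]
  We have $e^{t\Delta^\epsilon/2}\delta_x=\E\,\delta_{x+\epsilon\sum_eJ_ee}$, where the four $J_e$
  are independent Poisson variables with mean $\tau=t/(2\epsilon^2)$. With \eqref{e:Qdelta}, this
  gives $\|Q_t\delta_x\|_1\leq2$ and $\|Q_t(\delta_x-\delta_y)\|_1\leq2$. Replacing $x$ by
  $x+\epsilon e$ has the same effect as replacing $J_e$ by $J_e+1$. Hence, for $t>0$,
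  \[
    \|Q_t(\delta_x-\delta_{x+\epsilon e})\|_1
    \leq\sum_{j\geq0}\big|\mathbb P(J_e=j)-\mathbb P(J_e=j-1)\big|
    =\E\Big|1-\frac{J_e}{\tau}\Big|\leq\tau^{-1/2}.
  \]
  The points $x$ and $y$ are joined by a lattice path with at most $\sqrt2\,r/\epsilon$ steps, so
  $\|Q_t(\delta_x-\delta_y)\|_1\leq2r/(\sqrt t\vee r)$ for $x\neq y$. In that case
  $r\geq\epsilon$, and so $\ell_t\vee r\leq\sqrt2\,(\sqrt t\vee r)$. This gives the second bound
  in \eqref{e:Q}, which is trivial for $x=y$.
\end{proof}

\end{document}
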